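# Fully differential QCD corrections to single top quark final states beyond NNLO: subtraction with a static quark

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cutoff-free formula for fully differential $s$- and $t$-channel single-top-quark production is derived at every order in QCD, neglecting color exchange between the quark lines. One counterterm, the squared amplitude for creating a static quark, cancels all singularities at the Born configuration of the heavy-quark line. Its integral through third order follows from correlators computed for QCD sum rules and for lattice parton distributions. This reduces the N³LO calculation to three-loop form factors and NNLO calculations with one extra jet. The known NLO $s$-channel rate is recovered analytically.

## 1. Introduction

Single top quarks are produced through the $Wtb$ vertex, so their rates and distributions test that vertex and the parton densities. The measurements are made with cuts and require differential predictions. Harris, Laenen, Phaf, Sullivan and Weinzierl [1] obtained these at next-to-leading order (NLO), first by slicing phase space with a soft and a collinear cutoff.

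The best predictions today are at NNLO, for both the $t$-channel [2–4] and the $s$-channel [5]. They use the factorized approximation, in which no gluon connects the light- and heavy-quark lines. The omitted terms are color suppressed and have been computed for the $t$-channel [6]. At N³LO the light line is understood, since it is deep inelastic scattering or $W$ production [7]. For the heavy line we know of no published infrared scheme at this order. Slicing would need the three-loop soft function of an outgoing heavy quark. Subtraction would need counterterms with a massive emitter, integrated over three unresolved partons.

Here we construct such a counterterm at all orders and determine its integral through N³LO. The counterterm is the same process with the top quark replaced by a static source. A single rescaling maps the static phase space onto the physical one at any multiplicity. In the $s$-channel the integrated counterterm is a spectral density of heavy quark effective theory (HQET), known to four loops [8]. In the $t$-channel it is a transform of the matching kernel for lattice parton distributions, whose non-singlet part is known to three loops [9]. The final formula is exact in the top mass and retains the top spin.

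Several ideas come from earlier work. Matrix elements of a simpler process serve as counterterms in antenna subtraction [10]. Combining an inclusive result with a lower-order jet calculation is the projection-to-Born method [11]; that method needs the inclusive physical cross section, whereas we need only the static one. All-order counterterms built from Wilson lines appear in Ref. [12]. The link between lattice operators and static currents is used in Ref. [13]. The static counterterm, its phase-space map and its integration are, to our knowledge, new.

The derivation assumes the same leading-power factorization theorem as Refs. [3–5]. The result is a formula; no numerical N³LO cross section is reported.

## 2. Method

### 2.1. The physical and static processes

The bottom quark is massless, $m$ is the top pole mass, and $\alpha_s$ has five flavors. Final states with an extra top pair are separately finite and are left out.

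We hold the momenta of the light line fixed. Its tensor, including couplings, flux and $W$ propagators, is $L_{\mu\nu}$. Everything below is linear in $L_{\mu\nu}$, so it can be combined with any calculation of that line.

The $W$ brings momentum $q$ into the current $J^\mu=\bar t\gamma^\mu P_Lb$. The initial state $|i\rangle$ of the heavy line is the vacuum in the $s$-channel, and a parton $j$ of momentum $P$ in the $t$-channel. The final state is a top quark of momentum $p$ and a set $X$ of $l$ massless partons, with total momentum $k$ and invariant measure $d\Pi$. For an observable $O$,

$$
\sigma[O]=f\otimes\sum_X\int d\Phi\,|M|^2\,O,\qquad
|M|^2=L_{\mu\nu}\langle tX|J^\mu|i\rangle\langle tX|J^\nu|i\rangle^* .
\tag{1}
$$

Colors and light spins are summed or averaged. The top spin may be fixed.

The symbol $f\otimes$ is absent in the $s$-channel. In the $t$-channel, with hadron momentum $P_h$, it means

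$$
f\otimes F=\sum_j\int_x^1\frac{dz}{z}\,f_j(x/z)\,F_j(z),\qquad
x=\frac{m^2-q^2}{2P_h\cdot q},\qquad P=\frac xz P_h .
$$

At Born level the top momentum is $mv$ and the massless quark has momentum $En$, where $n^2=0$, $v\cdot n=1$, and

$$
E=\frac{|q^2-m^2|}{2m},\qquad w\equiv\frac{2E}{m}.
$$

In the $t$-channel we define $v$ and $n$ for every event by $En=zP$ and $mv=q+En$.

Let $\phi$ be a spinless static color triplet with velocity $v$. The static current is $\tilde J=\phi^\dagger P_Lb$, renormalized in the $\overline{\rm MS}$ scheme. Writing $\tilde k_i$ for the momenta in $X$, define

$$
W=\frac1{\cal N}\,\langle i|\bar{\tilde J}|\phi X\rangle\,\not\!v\,\langle\phi X|\tilde J|i\rangle,
\qquad
d\tilde\Phi=d\Pi(\tilde k)\,\delta(E_X-v\cdot\tilde k).
\tag{2}
$$

The channel-dependent quantities are as follows.

| | $s$-channel | $t$-channel |
|---|---|---|
| $E_X$ | $E$ | $E(1-z)/z$ |
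| ${\cal N}$ | $2N_cE$ | $E$ |
| resolution $\tau$ | $\tilde k^2/4E^2$ | $n\cdot\tilde k/2E$ |
| static rate $r$ | $r_s=\frac{4\pi^2}{E}\sum_X\int d\tilde\Phi\,W$ | $r_j(z)=E\sum_X\int d\tilde\Phi\,W_j$ |

At lowest order $W=1$, $r_s=1$ and $r_j=\delta_{jb}\,\delta(1-z)$.

No new amplitudes are needed for $W$. For $m\to\infty$ at fixed light momenta, the components of the current orthogonal to $v$ obey

$$
\langle tX|J_\perp^\mu|i\rangle\to C_\gamma\,\bar u(p)\gamma_\perp^\mu\,\langle\phi X|\tilde J|i\rangle .
\tag{3}
$$

The HQET matching coefficient $C_\gamma$ is known to three loops [14].

### 2.2. Phase space

Set $k_i=\lambda\tilde k_i$ for every parton in $X$, with $\lambda=v\cdot k/E_X$. Since $d\Pi$ is homogeneous of degree $2l$,

$$
d\Pi(k)=E_X\,\lambda^{2l-1}\,d\lambda\,d\tilde\Phi .
\tag{4}
$$

The remaining mass-shell condition fixes $\lambda$.

In the $t$-channel $q+P=mv+E_Xn$. Integrating over $p$ leaves $d\Phi=2\pi\,\delta_+(p^2-m^2)\,d\Pi$, where

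$$
p^2-m^2=2mE_X\left[1-\lambda(1+w\tau)+\lambda^2\vartheta\right],\qquad
\vartheta=\frac{\tilde k^2}{2mE_X}.
$$

The inequality $\tilde k^2\le2(n\cdot\tilde k)(v\cdot\tilde k)$ gives $0\le\vartheta\le w\tau$. The smaller root is the one with positive top energy, and it lies in $[(1+w\tau)^{-1},1]$. Each static event therefore corresponds to exactly one physical event. The $\lambda$ integration gives

$$
d\Phi=c\,{\cal J}\,d\tilde\Phi,\qquad
c=\frac\pi m,\qquad
{\cal J}=\frac{\lambda^{2l}}{1-\lambda^2\vartheta}.
\tag{5}
$$

In the $s$-channel we pass by a pure boost from the $W$ rest frame to the top rest frame, where $v=(1,\mathbf 0)$. The $W$ momentum becomes $q'=(\sqrt{q^2}/m)(p^0,-\mathbf p)$, so that $d^3p/p^0=(m^2/q^2)\,d^3q'/q'^0$. Integrating over $q'$ gives

$$
d\Phi=\frac{m^2}{q^2}\,2\pi\,\delta\big((mv+k)^2-q^2\big)\,d\Pi .
$$

The argument of the delta function is $2mE(\lambda+w\tau\lambda^2-1)$. Hence $d\Phi=c\,{\cal J}\,d\tilde\Phi$ again, now with

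$$
\lambda=\frac{2}{1+\sqrt{1+4w\tau}},\qquad
c=\frac{\pi m}{q^2},\qquad
{\cal J}=\frac{\lambda^{2l}}{2-\lambda}.
\tag{6}
$$

In the $W$ frame the top moves opposite to $\tilde{\mathbf k}$. The associated Born event is defined to have the same top direction.

In $4-2\epsilon$ dimensions, $2l$ becomes $(2-2\epsilon)l$ and the $c$ of Eq. (6) gains a factor $(m^2/q^2)^{-\epsilon}$. In both channels $\lambda$ and ${\cal J}$ equal $1+{\cal O}(\tau)$. Thus $\tau$ is proportional, at leading power, to the usual slicing variables $k^2$ and $n\cdot k$.

We write $O_B$ for the observable evaluated on the Born event. The Born integration is denoted by

$$
\langle F\rangle=\frac{q^2-m^2}{8\pi q^2}\int\frac{d\Omega}{4\pi}\,F\quad(s\text{-channel}),\qquad
\langle F\rangle=\frac{\pi}{mE}\,f\otimes F\quad(t\text{-channel}).
$$

### 2.3. The subtraction formula

As $\tau\to0$, every parton in $X$ is soft or collinear to $n$. The factorization theorem for heavy-to-light currents [15] states that, at every order and up to power corrections,

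$$
\langle tX|J^\mu|i\rangle=\bar u(p)\left(C_1\gamma^\mu+C_2v^\mu+C_3n^\mu\right){\cal U}(X),\qquad
{\cal U}(X)=\langle X|Y_v^\dagger Y_nP_L\chi_n|i\rangle .
\tag{7}
$$

Here $\chi_n$ is the gauge-invariant collinear quark field and $Y_v$, $Y_n$ are soft Wilson lines. The $C_i$ are the infrared-subtracted form factors.

For cross sections the theorem reads [3,5]

$$
\sigma[O\,\theta(\tau_c-\tau)]=\langle H\,O_B\,\Sigma(\tau_c)\rangle+o(1),\qquad\tau_c\to0 .
\tag{8}
$$

The hard function $H$ is the Born squared amplitude with the vertex of Eq. (7). The function $\Sigma$ is the normalized integral of ${\cal U}\bar{\cal U}$ over $\tau<\tau_c$. It is the convolution of a soft function with a jet function ($s$-channel) or a beam function ($t$-channel). As usual, $O$ is infrared safe and approaches $O_B$ as a power of $\tau$, after integration over Born variables if it contains cuts.

The static process has the same soft and collinear modes, because below the scale $E$ the top quark is already static. Its current matches onto the same operator. Only one coefficient occurs: chirality permits only even products of $\not\!v$ and $\not\!n$, and these reduce to numbers because $\not\!n\chi_n=0$. Therefore

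$$
\langle\phi X|\tilde J|i\rangle=\tilde C\,{\cal U}(X),\qquad
r\big|_{\tau<\tau_c}=|\tilde C|^2\,\Sigma(\tau_c)+o(1).
\tag{9}
$$

The heavy source is outgoing in both processes, so ${\cal U}$ and $\Sigma$ are identical to those of Eqs. (7) and (8).

By Eq. (3), $\tilde C$ is the leading term of $C_1/C_\gamma$ as $q^2\to m^2$. We can therefore form the finite weight

$$
V=H/|\tilde C|^2
\tag{10}
$$

from the ordinary heavy-to-light form factors and $C_\gamma$. Our main result is that, in both channels and at every order,

$$
\boxed{\;
\sigma[O]=\langle V\,O_B\,r\rangle
+c\;f\otimes\sum_X\int_{\tau>0}d\tilde\Phi\,\Big[{\cal J}\,|M|^2\,O-V\,W\,O_B\Big]\;}
\tag{11}
$$

and that the $\tau$ integral converges at zero.

To prove it, define

$$
\tilde\sigma[O]=c\,f\otimes\sum_X\int d\tilde\Phi\;V\,W\,O_B .
$$

In the $t$-channel $VO_B$ is independent of $z$ and of the $\tilde k_i$. In the $s$-channel it depends only on the direction of $\tilde{\mathbf k}$. That direction is uniformly distributed, since $W$, $\tau$ and $d\tilde\Phi$ are rotation invariant. In both cases $\tilde\sigma[O]=\langle VO_Br\rangle$ exactly, and the same identity holds with a cut on $\tau$.

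Now split $\sigma-\tilde\sigma$ at $\tau_c$. By Eqs. (8)–(10), the part below the cut is

$$
\big\langle(H-V|\tilde C|^2)\,O_B\,\Sigma(\tau_c)\big\rangle+o(1)=o(1).
$$

This part contains all purely virtual terms. By Eqs. (5) and (6), the part above the cut is the integral in Eq. (11), restricted to $\tau>\tau_c$. The sum of the two parts is independent of $\tau_c$. The second part therefore has a limit as $\tau_c\to0$, and that limit is $\sigma-\tilde\sigma$. This proves Eq. (11).

The cancellation at $\tau\to0$ is also local. In four dimensions the left-handed spinors annihilated by $\not\!n$ form a one-dimensional space, so ${\cal U}(X)$ is a multiple of the Born spinor. At leading power, $|M|^2$ and $W$ thus equal $H$ and $|\tilde C|^2$ times one common function of $X$. The bracket in Eq. (11) loses its leading singularity event by event, including azimuthal and top-spin correlations.

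For $\tau>0$ there is a resolved extra parton. At order $\alpha_s^a$, each term in the bracket is then an N$^{a-1}$LO cross section with one extra jet. Its remaining singularities are the standard ones for a massive emitter of the given velocity. They are treated in each term by any scheme of that lower order, with the same parton densities in both.

### 2.4. The integrated counterterms

Write the delta function in Eq. (2) as a Fourier integral and sum over the states $\phi X$. The static propagator is a straight Wilson line $[tv,0]$, so the sum gives

$$
G(t)=\langle i|\,\bar b(tv)\,\not\!v\,P_L\,[tv,0]\,b(0)\,|i\rangle .
$$

With the normalizations above,

$$
r_s=\frac{2\pi^2}{N_cE^2}\int\frac{dt}{2\pi}\,e^{iEt}\,G_{\rm vac}(t),\qquad
r_j(z)=\int\frac{dt}{2\pi}\,e^{-iEt}\,G_j(t).
\tag{12}
$$

The second relation uses $v\cdot P-E_X=E$. Its disconnected part vanishes, because the vacuum spectrum has no negative energies.

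**The $s$-channel.** The first integral is the perturbative spectral density $R(E)$ of two HQET heavy-light currents with a massless light quark. Hence

$$
r_s=R(E)/R^{(0)}(E),
\tag{13}
$$

where $R^{(0)}$ is its lowest-order value. Grozin has computed $R$ to four loops, which is relative order $\alpha_s^3$ [8]. It is the coefficient of the unit operator in the spectral density of that paper.

**The $t$-channel.** At spacelike separation $\xi$, the operator in $G$ is the one used to extract parton densities on the lattice. After mass factorization its matrix element has the form [16]

$$
G_j=\nu\int_{-1}^1d\alpha\;\kappa_j(\alpha,L)\,e^{i\alpha\nu t},\qquad
\nu=v\cdot P=\frac Ez,\qquad
L=\ln\frac{-\xi^2\mu^2}{4}+2\gamma_E ,
\tag{14}
$$

where $\kappa_j$ is polynomial in $L$ at each order. The HQET correlator is the Wick rotation of this function, with $\xi=tv$ and $-\xi^2\to(it+0)^2$.

Powers of $L$ are generated by derivatives of $e^{\eta L}$ at $\eta=0$. The Fourier transform we need is

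$$
\int\frac{dt}{2\pi}\,e^{i\Omega t}\,(it+0)^{2\eta}=\frac{\theta(\Omega)\,\Omega^{-1-2\eta}}{\Gamma(-2\eta)} .
$$

Setting $\Omega=\alpha\nu-E$ gives

$$
r_j(z)=\int_z^1d\alpha\;\kappa_j(\alpha,\partial_\eta)
\left[\Big(\frac{z\mu e^{\gamma_E}}{2E}\Big)^{2\eta}\frac{(\alpha-z)^{-1-2\eta}}{\Gamma(-2\eta)}\right]_{\eta=0},
\tag{15}
$$

understood as a distribution continued from $\eta<0$. The $z$ integral in a Mellin moment is a beta function, so

$$
r_j(N)\equiv\int_0^1dz\,z^{N-1}r_j(z)=\int_0^1d\alpha\,\alpha^{N-1}\kappa_j(\alpha,\partial_\eta)
\left[\Big(\frac{\mu e^{\gamma_E}}{2E}\Big)^{2\eta}\frac{\Gamma(N+2\eta)}{\Gamma(N)}\right]_{\eta=0}.
\tag{16}
$$

Reference [9] gives the non-singlet kernel through $\alpha_s^3$ in terms of two functions $A$ and $B$ of $\omega=P\cdot\xi$. At tree level $A=-2ie^{i\omega}$ and $B=0$. Our projection along the Wilson line is

$$
\frac i2(A-B)=\sum_{N\ge1}\frac{(i\omega)^{N-1}}{(N-1)!}\sum_{a=0}^3\kappa_{N,a}L^a .
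$$

Non-singlet means that the contribution of another quark flavor is subtracted. Charge conjugation gives $\kappa_{\bar b}(\alpha)=-\kappa_b(-\alpha)$. Through third order, Eq. (16) then becomes

$$
\begin{aligned}
r^{\rm ns}_b(N)+(-1)^Nr^{\rm ns}_{\bar b}(N)={}&\kappa_{N,0}+\kappa_{N,1}\,\ell+\kappa_{N,2}\left[\ell^2+4\psi'(N)\right]\\
&+\kappa_{N,3}\left[\ell^3+12\,\ell\,\psi'(N)+8\psi''(N)\right],
\end{aligned}
\tag{17}
$$

with $\ell=2\psi(N)+2\gamma_E-L_E$ and $L_E=\ln(4E^2/\mu^2)$.

At three loops Ref. [9] provides a finite number of these moments, and it omits the singlet channels. The rest can be recovered without a further three-loop calculation. Treating Eq. (9) as a differential subtraction, as in Ref. [17], gives for any $\tau_0>0$

$$
r_j(z)=|\tilde C|^2\,\Sigma_j(z,\tau_0)+\int_{0}^\infty d\tau
\left[\frac{dr_j}{d\tau}-\theta(\tau_0-\tau)\,|\tilde C|^2\,\frac{\partial\Sigma_j}{\partial\tau}\right].
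\tag{18}
$$

This is an identity of distributions in $z$, with the integrand evaluated at $\tau>0$. It is exactly independent of $\tau_0$.

At third order $dr_j/d\tau$ is the static NNLO cross section already present in Eq. (11). The beam functions in $\Sigma_j$ are known to three loops for all $j$ [18]. The logarithms of the soft function follow from the known hard and beam anomalous dimensions.

The only new unknown at each order is therefore the constant of the soft function. It multiplies the tree-level beam function $\delta_{jb}\,\delta(1-z)$, so one moment of Eq. (17), say $N=2$, eliminates it. Doing this successively at first, second and third order fixes every $r_j(z)$ through N³LO. These are universal functions of $z$ and $E/\mu$, so the integration is needed only once.

## 3. Results

### 3.1. Analytic checks

At NLO each step can be compared with an independent result. Superscripts $(1)$ denote coefficients of $\bar a=\alpha_sC_F/2\pi$, relative to the Born term. Let $\hat w=1-q^2/m^2$, which is $w$ in the $t$-channel and $-w-i0$ in the $s$-channel. The one-loop coefficients are [14,15]

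$$
\begin{aligned}
2C_1^{(1)}&=-2\ln^2\frac{\hat wm}{\mu}+5\ln\frac{\hat wm}{\mu}-\frac{3-2\hat w}{1-\hat w}\ln\hat w-2\,{\rm Li}_2(1-\hat w)-\frac{\pi^2}{12}-6,\\
2C_\gamma^{(1)}&=3\ln\frac m\mu-4 .
\end{aligned}
$$

Taking $\hat w\to0$ gives, in the $t$-channel,

$$
|\tilde C|^2=1+\bar a\left(-\tfrac12L_E^2+L_E-2-\tfrac{5\pi^2}{12}\right).
\tag{19}
$$

In the $s$-channel, $2\pi^2$ is added inside the parentheses.

**Static rates.** Let $y=(1-\cos\theta)/2$, where $\theta$ is the angle between the gluon and the light quark. In the $s$-channel let $z$ denote the energy fraction of the $\bar b$. With polarizations orthogonal to $v$, only emission from the light quark contributes. It gives

$$
\frac{dr_s^{(1)}}{dz\,dy}=[z(1-z)]^{-2\epsilon}\,g,\qquad
\frac{dr_b^{(1)}}{dy}=\Big(\frac{1-z}{z}\Big)^{-2\epsilon}g,
$$

$$
g=\frac{e^{\epsilon(\gamma_E-L_E)}}{\Gamma(1-\epsilon)}\,[y(1-y)]^{-\epsilon}\;
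\frac{2z(1-y)+(1-\epsilon)(1-z)^2}{(1-z)\,y}.
\tag{20}
$$

The $s$-channel integral consists of beta functions and has finite part $\frac12L_E^2-\frac52L_E+\frac{21}2-\frac{11\pi^2}{12}$. Its poles cancel the virtual ones. Adding Eq. (19),

$$
r_s^{(1)}=\frac{17}2+\frac{2\pi^2}3-\frac32L_E .
\tag{21}
$$

This is the known first-order HQET spectral density, as Eq. (13) requires.

In the $t$-channel the same calculation gives, after mass factorization,

$$
\begin{aligned}
r_b^{(1)}={}&(1+z^2)\left\{\frac{L_E}{(1-z)_+}+2\Big[\frac{\ln(1-z)}{1-z}\Big]_+-\frac{2\ln z}{1-z}\right\}\\
&-\frac{2z}{(1-z)_+}+1-z-\frac{2\pi^2}3\,\delta(1-z).
\end{aligned}
\tag{22}
$$

The spacelike one-loop kernel is [19]

$$
\kappa_b^{(1)}=(L+1)\left\{\frac32\delta(1-\alpha)-\Big[\frac{1+\alpha^2}{1-\alpha}\Big]_+\right\}-4\Big[\frac{\ln(1-\alpha)}{1-\alpha}\Big]_++4(1-\alpha).
$$

Equation (16) replaces $L$ by a convolution with $-L_E\,\delta(1-z)-2/(1-z)_+$. The result is Eq. (22), including the endpoint term. This tests the continuation to a timelike Wilson line.

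**The physical $s$-channel rate.** For the total rate we may take $L_{\mu\nu}\propto q_\mu q_\nu/q^2-g_{\mu\nu}$. Put $\rho=m^2/q^2$, so that $w=(1-\rho)/\rho$.

Up to terms proportional to $q^\mu$, the $C_2$ and $C_3$ vertices sum to $C'v^\mu$ with $C'=\bar a\ln\hat w/(1-\hat w)$. They change the rate by the fraction ${\rm Re}\,C'\,\hat w/(3-2\hat w)$. Thus

$$
V^{(1)}=3\ln\frac m\mu-4-\frac{\pi^2}3+\ln^2\rho+2\,{\rm Li}_2(\rho)+\frac{2(1-\rho)}{2+\rho}\ln w .
\tag{23}
$$

With $s_{ij}=2p_i\cdot p_j$ and $h=2\rho/(2+\rho)$, the real-emission matrix element is

$$
\frac{|M|^2}{|M_0|^2}=8\pi\alpha_sC_F\left[\frac{2s_{tb}}{s_{bg}s_{tg}}-\frac{2m^2}{s_{tg}^2}+\frac1{2mE}\Big(\frac{s_{bg}}{s_{tg}}+\frac{s_{tg}}{s_{bg}}+h\Big)\right].
$$

The map (6) sets

$$
(s_{tb},\,s_{tg},\,s_{bg})=2mE\,\big(\lambda z,\ \lambda(1-z),\ 1-\lambda\big),\qquad \tau=z(1-z)y .
$$

At fixed $\tau$, the variable $z$ runs between $(1\mp\beta)/2$, where $\beta=\sqrt{1-4\tau}$. Let $\Lambda=\ln[(1+\beta)/(1-\beta)]$. After the $z$ integration, the second term of Eq. (11) is

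$$
\Delta^{(1)}=\int_0^{1/4}\frac{d\tau}{\tau}\left\{\frac{\lambda^2}{2-\lambda}\Big[2\Lambda-4\beta+\frac{\lambda\beta}2+\frac{(1-\lambda)^2}{\lambda}\Lambda+h(1-\lambda)\beta\Big]-2\Lambda+\frac{7\beta}2\right\}.
$$

The braces vanish as $\tau\ln\tau$, so no cutoff is needed. To integrate, use

$$
\frac{\lambda^{b+1}}{2-\lambda}=\sum_{a\ge0}\binom{2a+b}{a}(-w\tau)^a,\qquad
\int_0^{1/4}d\tau\,\tau^{a-1}\{\beta,\Lambda\}=\frac1a\{{\rm B}(a+1,a+1),\,{\rm B}(a+1,a)\}.
$$

These give

$$
\begin{aligned}
\Delta^{(1)}&=\sum_{a\ge1}(-w)^a\left[\frac2{a^2}-\frac4{a(a+1)(a+2)}-\frac h{(a+1)(a+2)}\right]\\
&=2\,{\rm Li}_2(-w)-\frac{2(1+\rho)(2-\rho)}{(1-\rho)^2(2+\rho)}\ln\rho-\frac{2(3-\rho^2)}{(1-\rho)(2+\rho)} .
\end{aligned}
\tag{24}
$$

The series converges for $w<1$, and the closed form extends to all $w>0$ by analyticity. The sum of Eqs. (21), (23) and (24) is

$$
\begin{aligned}
\sigma^{(1)}={}&4\,{\rm Li}_2(\rho)+2\ln\rho\ln(1-\rho)-\frac{4+5\rho}{2+\rho}\ln\frac{1-\rho}\rho\\
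&-\frac{2(1+\rho)(2-\rho)}{(1-\rho)^2(2+\rho)}\ln\rho+\frac{6-9\rho-5\rho^2}{2(1-\rho)(2+\rho)} .
\end{aligned}
\tag{25}
$$

This is the known correction to the heavy line [20]. The scale $\mu$ has cancelled, and $\bar a\,\sigma^{(1)}\to\alpha_s/\pi$ as $\rho\to0$.

One check holds at all orders. As $w\to0$ we have ${\cal J}\to1$, and Eq. (3) gives $|M|^2\to VW$ for the spin-summed total rate. Equation (11) then reduces to the Born rate times $C_\gamma^2r_s$. This is the established threshold relation between the QCD and HQET spectral densities [21].

### 3.2. Third order

Let $[a]$ denote the term of order $\alpha_s^a$, and let $\Delta$ be the second term of Eq. (11). The N³LO correction to the heavy line is

$$
\sigma^{[3]}[O]=\Big\langle O_B\left(V^{[3]}r^{[0]}+V^{[2]}r^{[1]}+V^{[1]}r^{[2]}+V^{[0]}r^{[3]}\right)\Big\rangle+\Delta^{[3]}[O].
\tag{26}
$$

The status of its three ingredients is as follows.

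* **The integrated counterterm $r$** is given in the $s$-channel by Eq. (13), with no further integration and no soft or jet function. In the $t$-channel its non-singlet moments are given by Eq. (17). Its full flavor and $z$ dependence is given by the convergent NNLO integral (18), which we have not evaluated.
* **The weight $V$** needs the three-loop heavy-to-light form factors. Reference [22] provides them in full color for $q^2\le m^2$, including an expansion about $q^2=m^2$. This covers the $t$-channel. For the $s$-channel they must still be continued above threshold.
* **The remainder $\Delta^{[3]}$** contains at most two loops and at most two unresolved partons. It requires the NNLO calculation of the heavy line with one extra jet, which we have not carried out. The static amplitudes in it are limits of the physical ones, by Eq. (3).

To conclude, Eq. (11) reduces the fully differential correction to the heavy line, at any order, to a one-jet calculation of one order lower, the form factors, and a static rate. It introduces no slicing parameter and hence no slicing error. Equations (13), (17) and (18) determine the static rate through $\alpha_s^3$, one order beyond existing single-top calculations. The same counterterm applies to heavy-quark production in neutrino scattering and to $W'$ or charged-Higgs decay into $t\bar b$. The numerical evaluation of Eq. (26), and color exchange between the quark lines at this order, remain open.
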